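# Landau Poles as Froggatt–Nielsen Textures and the Limits of Hierarchy in Quark Mass Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the Landau poles of the full one-loop Yukawa equations, for the standard model and for every renormalizable supersymmetric theory, allowing gauge couplings that diverge at the same scale. Every pole is a Froggatt–Nielsen texture with charges from a finite list, and almost every pole is driven by a single coupling that obeys a simple inequality. In the MSSM with finite gauge couplings there are exactly 79 types of pole, of which three are generic. No MSSM pole separates all three up-quark masses unless it also sends $V_{tb}$ to zero, and a top pole is compatible with arbitrary low-energy mass ratios and mixings.

---

Power-law running in extra dimensions can drive a gauge coupling to infinity at a finite scale $\Lambda$ [1], and a Yukawa coupling that diverges there is the usual signal of a composite Higgs [2]. Let $t=\ln(\mu/1\,\mathrm{GeV})$, $t_0=\ln(\Lambda/1\,\mathrm{GeV})$ and $x=t_0-t$. Desai and Vaucher [3] started from

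$$g_t=\frac{2\pi}{\sqrt{3x}} \tag{1}$$

and inserted a power ansatz into truncated renormalization group equations (RGE) of the MSSM, with a symmetric, top-dominated up-quark matrix. They found hierarchical matrices and estimated, up to constants,

$$m_u:m_c:m_t\sim x^{1/2}:1:1 . \tag{2}$$

They left the continuation to low energies open.

Several related results are known. Factorized solutions of the uncoupled matrix equation were found in [4], and the running of masses and mixings is understood once a hierarchy is assumed [5]. There are rigorous conditions for avoiding poles when the matrices are diagonal [6]. Fixed points have been studied with extra dimensions [7] and in asymptotically free or safe theories [8], [9], and those of the CKM matrix were recently analyzed to all orders [10]. To our knowledge, these works do not determine what an arbitrary matrix solution does at a pole, or which poles are typical.

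We answer both questions with no ansatz and no assumption of dominance or symmetry. The general results are (I) and (II) below, and their consequences for the MSSM are (III) and (IV).

Our method is to reduce the pole to a gradient flow of the kind studied by Kirwan and Ness [12], whose description of the critical points and Hessian we adapt. The gradient form of the one-loop equations, and its relation to moment maps in supersymmetry, are known [13]. The closest mathematical precedent for (I) is Wilkin's description of upward flow lines for autonomous quiver flows [14].

We first put the RGEs in a common form. The Yukawa couplings make up a vector $Y$ in a Hermitian space $V$, on which a product $K$ of unitary flavor groups acts. The action extends to invertible complex block matrices $h$. We write it $h\cdot Y$, and write $\xi Y$ for the action of a generator $\xi$. On Hermitian generators, with blocks $\xi_r$, define an inner product and a matrix $\gamma_t(Y)$ by

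$$(\xi,\eta)_t=\sum_r\omega_r(t)\,\mathrm{Tr}\,\xi_r\eta_r,\qquad (\gamma_t(Y),\xi)_t=\langle Y,\xi Y\rangle\quad\text{for all }\xi . \tag{3}$$

The equations we treat are

$$\frac{dY}{dt}=\big[\gamma_t(Y)-G(t)\big]Y,\qquad t_1\le t<t_0 . \tag{4}$$

The gauge term $G$ is central, that is, a real multiple of the identity in each block, and it is non-negative on $V$. There is a central generator $I$ with $IY=Y$. The functions $\omega_r$ and $xG$ are piecewise continuous on $[t_1,t_0]$ and smooth near $t_0$, and the $\omega_r$ have a positive lower bound. We set

$$\kappa=\lim_{x\to0}xG,\qquad \zeta=\tfrac12I+\kappa . \tag{5}$$

Thus $\kappa=0$ for finite gauge couplings, while a simple zero of some $\alpha_i^{-1}$ at $t_0$ contributes to $\kappa$.

Every renormalizable supersymmetric theory has this form. For $W=\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$, the Yukawa part of the anomalous dimension is $\gamma^i_j=Y^{imn}Y^*_{jmn}/32\pi^2$ [15]. This is (3) with $|Y|^2=\sum|Y^{ijk}|^2/96\pi^2$, one block for each species $r$, and $\omega_r=d_r$, the dimension of its gauge representation. If Kaluza–Klein states multiply $\gamma_r$ by a positive family-independent factor $w_r(t)$, then $\omega_r=d_r/w_r$.

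The standard model also has this form if we take $Y=(U,D^\dagger,E)$. With $T=\mathrm{Tr}(3UU^\dagger+3DD^\dagger+EE^\dagger)$, put

$$\xi Y=\big((\xi_0+\xi_Q)U,\;D^\dagger(\xi_0-\xi_Q),\;(\xi_0+\xi_L)E\big),\qquad |Y|^2=\frac{T}{16\pi^2},\qquad (\omega_Q,\omega_L,\omega_0)=(2,\tfrac23,1). \tag{6}$$

Then (3) gives $16\pi^2\gamma=\big(\frac32(UU^\dagger-DD^\dagger),\frac32EE^\dagger,T\big)$, which reproduces the one-loop equations [15].

From now on $\gamma$ and $(\,,)$ without a subscript refer to $t_0$. We split $Y$ into components $Y_\nu$ of definite weight. A weight $\nu$ is a diagonal generator such that $\xi Y_\nu=(\nu,\xi)Y_\nu$ for all diagonal $\xi$. Whenever $\gamma(Y)$ is diagonal, which a flavor rotation can always arrange, (3) says

$$\gamma(Y)=\sum_\nu|Y_\nu|^2\,\nu . \tag{7}$$

To examine the point $t_0$, let $y=\sqrt x\,Y$ and $s=-\ln x$. Equation (4) becomes

$$\frac{dy}{ds}=\big[\Gamma(y)+R\big]y,\qquad \Gamma(y)=\gamma(y)-\zeta , \tag{8}$$

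where $R(y,x)$ is smooth near $x=0$ and is $O(x)$ for bounded $y$. For $z=|y|^2$ we have exactly

$$\frac{dz}{ds}=2\|\gamma_t(y)\|_t^2-z-2\langle y,xGy\rangle .$$

Since $(\gamma_t(y),I)_t=z$, the norm of $\gamma_t(y)$ lies between two positive multiples of $z$. Hence

$$c_1z^2-c_2z\le\frac{dz}{ds}\le c_3z^2-z \tag{9}$$

with positive constants. If $z$ ever exceeds $c_2/c_1$, it diverges at finite $s$, that is, before $t_0$. So $y$ is bounded for every solution that exists on $[t_1,t_0)$. If $z$ ever falls below $1/c_3$, then $y\to0$. The lower bound also shows that every solution can be continued down to $t_1$.

We next show that a bounded $y$ converges exponentially in $s$. We use only that $R=O(e^{-\delta s})$. Here and below $c$ and $\delta$ are positive constants that may change from line to line. Put $X=\Gamma(y)y$ and $f=\|\Gamma(y)\|^2$. By (3), with a dot for $d/ds$,

$$\dot f=4\,\mathrm{Re}\langle\dot y,X\rangle=2|X|^2+2|\dot y|^2-2|Ry|^2 .$$

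For large enough $c_0$, the function $F=f-c_0e^{-2\delta s}$ therefore obeys

$$\dot F\ge2|X|^2+2|\dot y|^2+e^{-2\delta s}. \tag{10}$$

It is bounded, so $F$ and $f$ tend to a limit $f_*$. We claim that for all large $s$

$$f_*-f\le c\,|X|^2 . \tag{11}$$

If not, there are points $y_j=y(s_j)$ with $s_j\to\infty$ and $f_*-f(y_j)>j|X(y_j)|^2$, so that $X(y_j)\to0$. Rotate each $y_j$ to make $\Gamma_j=\Gamma(y_j)$ diagonal, and pass to a subsequence with limit $y_\infty$. The matrix $b=\Gamma(y_\infty)$ satisfies $\|b\|^2=f_*$ and $by_\infty=0$. By (3), the latter gives $(b,b+\zeta)=0$. Using (7),

$$f_*-f(y_j)\le2(b,b-\Gamma_j)=-2\sum_\nu|y_{j\nu}|^2(\nu,b)\le c\sum_\nu|y_{j\nu}|^2(\nu,\Gamma_j)^2=c\,|X(y_j)|^2 .$$

The second inequality holds for large $j$ because $(\nu,\Gamma_j)$ stays away from zero whenever $(\nu,b)\ne0$. This contradiction proves (11).

Together, (10) and (11) give $f_*-F\le c\dot F$, so $f_*-F$ decays exponentially. Also, by (10),

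$$\int_s^{s+1}|\dot y|\,ds'\le\big(f_*-F(s)\big)^{1/2}.$$

Summing over unit intervals, we obtain

$$y=y_*+O(e^{-\delta s}),\qquad \Gamma_*y_*=0,\qquad \Gamma_*=\Gamma(y_*). \tag{12}$$

We call the fixed point $y_*$ the residue. Choose a basis in which $\Gamma_*$ is diagonal, with non-increasing entries in each block. Write $V=V_+\oplus V_0\oplus V_-$ according to the sign of $(\nu,\Gamma_*)$, and let $S$ be the set of weights present in $y_*$. By (7), $\gamma(y_*)$ lies in the span of $S$. By (12), $\gamma(y_*)-\zeta$ is orthogonal to that span. With $P_S$ the orthogonal projection onto the span, we define the charges

$$q=\Gamma_*+\tfrac12I=P_S\,\zeta-\kappa . \tag{13}$$

There are finitely many possibilities for $q$. They are rational if $\kappa=0$ and the $\omega_r$ are rational.

To find the smaller matrix elements we use a version of Levinson's argument [16]. Consider

$$\dot\xi=M\xi+N(\xi,s),\qquad |N|\le c(|\xi|^2+e^{-\delta s}),\qquad |\partial_\xi N|\le c(|\xi|+e^{-\delta s}), \tag{14}$$

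where $M$ is any constant real-linear map and the bounds hold for small $\xi$. This equation always has an exponentially decaying solution. Choose $0<\delta'<\delta$ so that no eigenvalue of $M$ has real part $-\delta'$, and let $\Pi$ be the spectral projection for real parts below $-\delta'$. The map

$$\xi\mapsto\int_{s_0}^se^{M(s-s')}\Pi N\,ds'-\int_s^\infty e^{M(s-s')}(1-\Pi)N\,ds'$$

is bounded as a function of $N$ in the norm $\sup_{s\ge s_0}e^{\delta's}|\cdot|$, uniformly in $s_0$. On the unit ball, both the norm and the Lipschitz constant of $N$ tend to zero as $s_0\to\infty$. For large $s_0$ the map is thus a contraction of the ball, and its fixed point solves (14).

Along our solution, $\Gamma(y)+R=\Gamma_*+O(e^{-\delta s})$. The equation

$$\dot h=\big[\Gamma(y)+R\big]h-h\Gamma_* \tag{15}$$

has the form (14) for $h=1+\xi$, so it has a solution $h=1+O(x^\delta)$. The matrix $he^{s\Gamma_*}$ then solves the linear equation that $y$ obeys in (8). Hence, for a constant vector $C$,

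$$y=he^{s\Gamma_*}\cdot C,\qquad Y=h\,x^{-q}\cdot C . \tag{16}$$

Since $y\to y_*$, we must have $C-y_*\in V_-$.

Conversely, take any fixed point $y_*$ and any $C\in y_*+V_-$, and put $Z=e^{s\Gamma_*}\cdot C=y_*+O(e^{-\delta s})$. Substitute $y=h\cdot Z$ in (15). The right side is smooth in $(h,Z,x)$ and vanishes at $(1,y_*,0)$, so the equation again has the form (14). Its decaying solution gives a solution $h\cdot Z$ of (8).

Finally, write $h=kn$ by the Gram–Schmidt process, with $k$ unitary and $n$ upper triangular. Both are $1+O(x^\delta)$. So is $x^qnx^{-q}$, because $q_i\ge q_j$ for $i\le j$ within each block. Applying $k^{-1}$ to (16) gives our first result.

**(I)** *Every solution of (4) on $[t_1,t_0)$ has, in an orthonormal flavor basis that converges as $x\to0$, the form*

$$Y_\nu=x^{-(\nu,q)}\big[C_\nu+O(x^\delta)\big],\qquad C\in y_*+V_- , \tag{17}$$

*with $y_*$ a fixed point and $q$ given by (13). Every fixed point $y_*$ and every such $C$ occur.*

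The exponent of a coupling is the sum of the charges of its fields, as in the Froggatt–Nielsen mechanism and its wave-function realization [11]. No logarithms multiply these powers. If $y_*=0$, then $q=-\kappa$ and $Y$ is bounded, so $Y$ has a pole at $t_0$ exactly when $y_*\neq0$.

We now ask which poles are typical. The field $X$ is the gradient of $f/4$. Its linearization $H$ at $y_*\ne0$ is symmetric, with quadratic form

$$\mathrm{Re}\langle v,Hv\rangle=\langle v,\Gamma_*v\rangle+\tfrac12\|\gamma'(v)\|^2,\qquad (\gamma'(v),\xi)=2\,\mathrm{Re}\langle v,\xi y_*\rangle . \tag{18}$$

Let $\mathcal W\subset V_0$ be the real space of vectors $\xi y_*$, with $\xi$ Hermitian and commuting with $\Gamma_*$. It contains $y_*$. Since $(\gamma'(\xi y_*),\xi)=2|\xi y_*|^2$, the form (18) is positive definite on $V_+\oplus\mathcal W$. So $H$ has at least two unstable directions unless

$$V_+=0,\qquad \mathcal W=\mathbb R\,y_* . \tag{19}$$

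Suppose (19) holds. All diagonal generators commute with $\Gamma_*$, so $y_*$ has a single weight $\lambda$. A raising generator either maps $y_*$ into $V_+=0$, or commutes with $\Gamma_*$ and maps it into $\mathbb Cy_*$. In the second case it also gives zero, because it changes the weight. Thus $y_*$ is a highest-weight vector. Writing $\sigma_\nu=(\nu,\zeta)\ge\frac12$, we find from (7) and (12)

$$|y_*|^2=\frac{\sigma_\lambda}{(\lambda,\lambda)},\qquad q=\frac{\sigma_\lambda\,\lambda}{(\lambda,\lambda)}-\kappa , \tag{20}$$

and the condition $V_+=0$ reads

$$\frac{(\nu,\lambda)}{\sigma_\nu}\le\frac{(\lambda,\lambda)}{\sigma_\lambda}\qquad\text{for all weights }\nu\ne\lambda . \tag{21}$$

To count the other solutions, append $\dot x=-x$ to (8). This gives a smooth autonomous system whose eigenvalues at $(y_*,0)$ are those of $H$ together with $-1$. We use the center-stable manifold theorem [17]. It states that all forward orbits staying in a small neighborhood of an equilibrium lie on a $C^1$ manifold, tangent to the generalized eigenspaces of non-positive real part.

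If (19) fails, this manifold has codimension at least two. It is transverse to the slices of constant $x$, since the unstable directions lie in $x=0$. Cover all such fixed points by countably many neighborhoods, take the slices $x=1/j$, and run them down to $t_1$. The values $Y(t_1)$ leading to these poles then lie in a countable union of $C^1$ submanifolds of codimension at least two. The rays through the origin that meet this union have measure zero.

On the other hand, every ray contains a value $Y(t_1)$ with a pole at exactly $t_0$. By (9), small values give $y\to0$ and large values diverge before $t_0$. Both conditions are open, since each is detected by a strict inequality for $z$ at finite $s$. A ray is connected, so it contains a point satisfying neither.

The condition (21) is also sufficient when it is strict. In that case any $y_*$ of weight $\lambda$ with the norm (20) is a fixed point, $V_+=0$, and $V_0$ is the weight space of $\lambda$. Raising generators annihilate $y_*$. The complex space $\mathcal T$ of all $\xi y_*$ is therefore spanned over the reals by $y_*$ and its infinitesimal unitary rotations. We have $Hy_*=2\sigma_\lambda y_*$, and $H=0$ on the rotations. On $\mathcal T^\perp$ we have $\gamma'=0$ and $H=\Gamma_*$.

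So there is exactly one unstable direction. The zero modes are exactly the tangents to a compact manifold of fixed points, obtained by rotating the sphere (20) in $V_0$ with $K$. A compact manifold of equilibria whose normal eigenvalues have nonzero real parts has a $C^1$ stable manifold, of codimension equal to the number of unstable directions [18]. Slicing and running down as before gives a hypersurface of values $Y(t_1)$. We have shown the following.

**(II)** *Fix $\Lambda$. Every direction of $Y(t_1)$ has a normalization giving a pole at $\Lambda$. For almost every direction, the residue of any such pole is a highest-weight vector obeying (20) and (21). Every weight that obeys (21) strictly is realized on a hypersurface of initial values, so that it needs no tuning beyond the choice of $\Lambda$.*

In a supersymmetric theory the weights are the monomials $\Phi_a\Phi_b\Phi_c$ in gauge multiplets:

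$$\nu=e_a+e_b+e_c,\qquad (e_a,e_b)=\delta_{ab}/\omega_a . \tag{22}$$

A typical pole thus singles out one monomial. A species with nonzero hypercharge cannot fill all three places in it. Its families therefore receive at most two distinct charges, however many new fields the theory contains.

The criterion is easy to apply when $\kappa=0$ and $w_r=1$. In the MSSM, $(\lambda,\lambda)=1,1,2$ for entries of $U,D,E$. The overlaps between different matrices are at most $\frac12$, and (21) is strict within one matrix by the Cauchy–Schwarz inequality. In the standard model the squared norms are $\frac32,\frac32,\frac52$, and all overlaps are at most $1$. In both theories the typical poles are precisely those with a rank-one residue in just one of $U$, $D$ or $E$.

If a singlet $\Sigma$ is added to the MSSM, the coupling $\Sigma H_uH_d$ has squared norm $2$ but overlap $3$ with $\Sigma^3$. It cannot drive a typical pole when $\Sigma^3$ is allowed.

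Turning to the full list for the MSSM, we keep $w_r=1$, as in [3], and allow any $\kappa$. Let $A_u=xUU^\dagger/8\pi^2$, and define $A_d$ and $A_e$ likewise. Equation (8) reads

$$2\frac{d}{ds}(\sqrt xU)=\big[3A_u+A_d-p_u+O(x)\big]\sqrt xU,\qquad p_u=2\sigma_u-3\mathrm{Tr}A_u, \tag{23a}$$

$$2\frac{d}{ds}(\sqrt xD)=\big[3A_d+A_u-p_d+O(x)\big]\sqrt xD,\qquad p_d=2\sigma_d-3\mathrm{Tr}A_d-\mathrm{Tr}A_e, \tag{23b}$$

$$2\frac{d}{ds}(\sqrt xE)=\big[3A_e-p_e+O(x)\big]\sqrt xE,\qquad p_e=2\sigma_e-3\mathrm{Tr}A_d-\mathrm{Tr}A_e. \tag{23c}$$

The $O(x)$ terms are multiples of the identity and do not depend on $Y$. At a fixed point $A_dA_u=(p_u-3A_u)A_u$ is Hermitian, so $A_u$ and $A_d$ commute. Their joint eigenvalues on each family are one of

$$\left(\frac{p_u}3,0\right),\qquad\left(0,\frac{p_d}3\right),\qquad\left(\frac{3p_u-p_d}8,\frac{3p_d-p_u}8\right),\qquad(0,0). \tag{24}$$

We call these families up, down, mixed and empty, and let $n_u,n_d,n_m$ count the first three kinds. The matrix $A_e$ has $n_e$ eigenvalues $p_e/3$, and the rest vanish.

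For $\kappa=0$ we have $p_e=p_d$, and the definitions of $p_u$ and $p_d$ become

$$\begin{aligned}(1+n_u)\,p_u+\tfrac38n_m(3p_u-p_d)&=1,\\ (1+n_d+\tfrac13n_e)\,p_d+\tfrac38n_m(3p_d-p_u)&=1 .\end{aligned}\tag{25}$$

The solution is unique and positive, with

$$\frac{p_u}{p_d}=\frac{1+n_d+\frac13n_e+\frac32n_m}{1+n_u+\frac32n_m}. \tag{26}$$

A mixed family requires $\frac13<p_u/p_d<3$. For three families and $n_m\ge1$, the ratio (26) lies between $\frac59$ and $\frac{11}5$, so this always holds. There are 20 triples with $n_u+n_d+n_m\le3$, and four values of $n_e$. Omitting the zero residue leaves 79 types, all realized by (I).

The masses follow for any $\kappa$. Applying (14) to (23a), as we did in (15), gives $\sqrt xU=[1+O(x^\delta)]\,x^{-\Omega}U_0$. Here $\Omega$ is the limit of $\frac12(3A_u+A_d-p_u)$, and the constant matrix $U_0$ is invertible if the masses are nonzero. Up to factors bounded above and below, the singular values of $\sqrt xU$ are then

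$$1\ \ \text{(up or mixed)},\qquad x^{(3p_u-p_d)/6}\ \ \text{(down)},\qquad x^{p_u/2}\ \ \text{(empty)}. \tag{27}$$

For both $m_u/m_c$ and $m_c/m_t$ to vanish, there must be one family in each of these three classes. The top eigenvector then tends to the up or mixed family. The largest eigenvalue of $A_d$ belongs to the down family, because a mixed family with $A_u$-eigenvalue $a>0$ has only $(p_d-a)/3$. The top and bottom eigenvectors therefore become orthogonal. The same reasoning applies with $U$ and $D$ exchanged.

**(III)** *For $\kappa=0$ the three-family MSSM has exactly 79 nonzero residues, up to flavor rotations. For any $\kappa$ and nonzero quark masses, if $m_u/m_c\to0$ and $m_c/m_t\to0$ at $\Lambda$, then $V_{tb}\to0$. The same conclusion follows from $m_d/m_s\to0$ and $m_s/m_b\to0$.*

The case considered in [3] is the top pole, with $n_u=1$ and $n_d=n_m=n_e=0$. Suppose that no gauge coupling other than $\alpha_3$ diverges, and let $\kappa_3=\lim 4x\alpha_3/3\pi\ge0$. Then $\sigma_u=\sigma_d=\frac12+\kappa_3$ and $\sigma_e=\frac12$, so (21) is strict. From (20),

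$$g_t^2\simeq(1+2\kappa_3)\frac{4\pi^2}{3x},$$

which extends (1). With $\epsilon=x^{(1+2\kappa_3)/12}$, and rows labelled by quark doublets, (17) gives

$$U\propto\begin{pmatrix}\epsilon^3&\epsilon^3&\epsilon\\ \epsilon^3&\epsilon^3&\epsilon\\ \epsilon^2&\epsilon^2&1\end{pmatrix},\qquad D\propto\begin{pmatrix}\epsilon&\epsilon&\epsilon\\ \epsilon&\epsilon&\epsilon\\ 1&1&1\end{pmatrix}. \tag{28}$$

Every entry other than $U_{33}$ carries an arbitrary complex coefficient. By (27) and its analogue for $D$,

$$m_u:m_c:m_t\sim\epsilon^3:\epsilon^3:1,\qquad m_d:m_s:m_b\sim\epsilon:\epsilon:1 . \tag{29}$$

These powers agree with the scaling obtained by assuming top dominance [5], and they correct (2). The lower $2\times2$ block of the up-quark matrix in [3] has zero determinant, so its diagonal entries do not estimate the masses.

We can now settle the continuation to low energies, with the same gauge running. Fix any $U(t_1)$ with $m_t>m_c>0$, up to normalization, and take $D(t_1)$ and $E(t_1)$ small. The connectedness argument used for (II), applied to the normalization of $U$ alone, gives a pole at $t_0$. It remains to show that this is a top pole.

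Let $a_3\ge a_2$ be the two largest eigenvalues of $A_u$, and let $\theta=\mathrm{Tr}(A_d+A_e)$. The eigenvalues are locally Lipschitz, and first-order perturbation theory in (23a) gives, for almost all $s$,

$$\dot a_3\ge a_3(6a_3-2\sigma_u-cx),\qquad \frac{d}{ds}\ln\frac{a_3}{a_2}\ge-\theta . \tag{30}$$

The solution does not diverge at finite $s$, so the first inequality forces $a_3\le\sigma_u/3+cx$. The traces of the equations for $A_d$ and $A_e$ then give

$$\dot\theta\le\theta\left(6\theta-\tfrac56+cx\right), \tag{31}$$

with $c$ independent of the solution. Since $\int x\,ds$ is finite, a small enough $\theta(t_1)$ makes $\theta$ tend to zero and makes $\int\theta\,ds$ as small as we wish. By (30), $a_3/a_2$ then stays above a constant greater than one. With $A_d=0$, the nonzero eigenvalues of $A_u$ in (24) are all equal, so the residue has rank one. Rescaling $U$, $D$ and $E$ separately changes neither the mixing nor the mass ratios within a sector. Hence:

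**(IV)** *Prescribe at $t_1$ any CKM matrix and any positive mass ratios within each of the three sectors, with $m_t>m_c$. There is a solution of the MSSM equations with these values and a top pole at exactly $\Lambda$.*

The compositeness condition by itself therefore places no restriction on these quantities.

Like those of [3], results (I)–(IV) concern the one-loop equations, which cease to be a controlled approximation close to a pole. They also assume that the extra dimensions treat the families of each species alike.

There is, however, a regime in which the texture is under perturbative control. Take a supersymmetric theory at any finite loop order, on an asymptotically free trajectory with $|Y|^2=O(1/t)$ and $tg_i^2=\text{const}+O(t^{-\delta})$. Higher loops change only the anomalous dimensions, and by $O(t^{-2})$. With $y=\sqrt t\,Y$ and $s=\ln t$ we recover (8), now with $\kappa=\lim tG$, $\zeta=\kappa-\frac12I$ and $R=O(e^{-\delta s})$. The derivation of (17) used only that $y$ is bounded, $\zeta$ is central and $R$ decays. Therefore, as $t\to\infty$,

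$$Y_\nu=t^{(\nu,q)}\big[C_\nu+O(t^{-\delta})\big],\qquad q=P_S\big(\kappa-\tfrac12I\big)-\kappa . \tag{32}$$

Every such trajectory approaches a fixed flow in the sense of [8], and the list of possible charges is not corrected by higher loops.

The spreading of a singular coupling through the Yukawa matrices, noticed in [3], is thus a general property of the RGEs, with calculable exponents. In the MSSM a typical pole separates one family from the other two. The splitting between the two light families has to come from another source.

## References

[1] K. R. Dienes, E. Dudas and T. Gherghetta, Phys. Lett. B436 (1998) 55, hep-ph/9803466.

[2] W. A. Bardeen, C. T. Hill and M. Lindner, Phys. Rev. D41 (1990) 1647.

[3] B. R. Desai and A. R. Vaucher, hep-ph/0009243.

[4] B. R. Desai and A. R. Vaucher, hep-ph/0309102.

[5] V. Barger, M. S. Berger and P. Ohmann, Phys. Rev. D47 (1993) 2038; see also "Theorems on the Renormalization Group Evolution of Quark Yukawa Couplings and CKM Matrix", hep-ph/0002062.

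[6] G. Auberson and G. Moultaka, hep-ph/9907204.

[7] S. A. Abel and S. F. King, hep-ph/9809467; M. Bando, T. Kobayashi, T. Noguchi and K. Yoshioka, hep-ph/0008120.

[8] G. F. Giudice, G. Isidori, A. Salvio and A. Strumia, arXiv:1412.2769.

[9] R. Alkofer et al., Annals Phys. 421 (2020) 168282, arXiv:2003.08401.

[10] B. P. Dolan, arXiv:2601.02452 and arXiv:2608.28149; B. P. Dolan and C. Nash, arXiv:2609.18884.

[11] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277; A. E. Nelson and M. J. Strassler, JHEP 09 (2000) 030.

[12] F. C. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry* (Princeton, 1984); L. Ness, Amer. J. Math. 106 (1984) 1281.

[13] "Renormalization Group Flow in a General Gauge Theory", hep-th/9407086; B. Kol, hep-th/0205141; D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, arXiv:1005.3546.

[14] G. Wilkin, arXiv:1307.3728.

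[15] S. P. Martin and M. T. Vaughn, Phys. Rev. D50 (1994) 2282; M. E. Machacek and M. T. Vaughn, Nucl. Phys. B236 (1984) 221.

[16] N. Levinson, Duke Math. J. 15 (1948) 111.

[17] A. Kelley, J. Diff. Eq. 3 (1967) 546; M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987). For its use in excluding saddle points, see J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht, arXiv:1602.04915.

[18] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).
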